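\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PIS}{\mathcal P_{\rm IS}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}

\title{Computing the Volume of the Full Independent Set Polytope\\ and of Sparse Packing Polytopes Deterministically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time approximation scheme for the volume of the linear programming relaxation of the independent set problem, on graphs of any fixed maximum degree $\Delta$. The variables may range over $[0,1-\alpha]$ for any $\alpha\in[0,1/2]$, including the unrestricted case $\alpha=0$. Earlier deterministic algorithms required $\alpha\ge 1/2-O(1/\Delta)$.

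A second algorithm applies to every packing polytope in $\R^m$ whose constraint matrix has at most $\Delta$ nonzero entries in each row and column. It achieves relative error $\epsilon$ in time $\exp((\Delta+\log(m/\epsilon))^{O(1)})$, which is quasi-polynomial even for polylogarithmic $\Delta$. We also prove that correlation decay holds for the independent set polytope and that it fails for some sparse packing polytopes.
\end{abstract}

\section{Introduction}

This paper concerns deterministic approximation of the volume of a polytope given by linear inequalities. The exact problem is $\#P$-hard \cite{DF}. With randomness, the volume of any convex body can be approximated in polynomial time \cite{DFK}. Without it, this is impossible in the oracle model \cite{BF}, but that lower bound says nothing about polytopes whose inequalities are part of the input.

For counting problems in graphs, two methods have replaced randomness in many cases: correlation decay \cite{BG,Wei} and polynomial interpolation \cite{Bar,PR}. Gamarnik and Smedira \cite{GS} brought the first of these to volumes. They studied the polytope $\PIS(G,\alpha)$ with a variable $x_v\in[0,1-\alpha]$ for each node of a graph $G$ and a constraint $x_u+x_v\le1$ for each edge. It is a cube when $\alpha=1/2$, and the usual relaxation of the independent set problem when $\alpha=0$. They obtained a quasi-polynomial algorithm for $\alpha>1/2-O(1/\Delta^2)$, where $\Delta$ is the maximum degree.

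To our knowledge the best result since then is due to Bencs and Regts \cite{BR}, who reached polynomial time for fixed $\Delta$ and $\alpha\ge1/2-O(1/\Delta)$. They left the rest of the range open. Guo and Vishvajeet N \cite{GV} extended that result to fractional matching polytopes of graphs and hypergraphs, again truncated to be close to a cube, and asked whether the truncation can be removed. Other deterministic schemes cover cubes cut by a fixed number of constraints; see \cite{Gun}.

We prove three results. First, for every fixed $\Delta$ we give a Fully Polynomial Time Deterministic Approximation Scheme (FPTDAS) for the whole range $0\le\alpha\le1/2$. Second, we give a quasi-polynomial algorithm for all packing polytopes of polylogarithmic sparsity. These include the untruncated polytopes of \cite{GV} and independent set polytopes of graphs of polylogarithmic degree. Third, we address the conjecture of \cite{GS} that the uniform measure on a polytope exhibits correlation decay. When this is read as decay of the influence of boundary conditions, it is true for $\PIS(G,\alpha)$ and false in general. For $\alpha=0$, a decay result was previously known on regular trees \cite{GR}.

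The first algorithm rests on the fact that a Gibbs update of $x_v$ depends only on the largest neighboring value. To compute one coordinate of a sample to $k$ digits, it is therefore enough to follow a single path through the history of the sampler, branching only at near ties. We show that this inspects $O(k)$ nodes, except with probability $O(e^{-k})$. It follows that volume ratios in a random induced subgraph are bounded analytic functions of the density of the subgraph, so they can be interpolated from small subgraphs. Evaluating a Markov chain through its history goes back to \cite{PW}. Local samplers appear in \cite{AJ}, and were used for derandomization in \cite{FGWWY} and for zero-freeness in \cite{LWYY}, all for discrete spins. The interpolation step follows \cite{Bar,PR}; a related vacancy parameter is used in \cite{YZ}.

The second algorithm does not use correlation decay. After a change of variables and a slight smoothing, we run the Langevin algorithm with $k$-wise independent noise, for polylogarithmic $k$, and average over all seeds. The trajectory is close to a low degree polynomial in the noise, and we show that this polynomial still obeys the Langevin recursion when the noise is only $k$-wise independent. We use the standard coupling analysis of the Langevin algorithm \cite{Dal}, and the use of smooth test functions with bounded independence is in the spirit of \cite{DKN}.

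Section \ref{s:def} states the results, and Section \ref{s:pre} collects elementary facts. Section \ref{s:decay} proves correlation decay and bounds the local exploration. Sections \ref{s:alg} and \ref{s:pack} contain the two algorithms. Section \ref{s:bar} gives the counterexample and describes what remains open.

\section{Definitions and the Main Results}\label{s:def}

Let $G=(V,E)$ be a simple graph with $m$ nodes and degrees at most $\Delta$, where $\Delta\ge1$. For $\alpha\in[0,1/2]$ let
\[
\PIS(G,\alpha)=\{x\in[0,1-\alpha]^V:\ x_u+x_v\le1\ \ \forall (u,v)\in E\}.
\]
For $\epsilon\in(0,1)$, we call $\tilde V$ an $\epsilon$-approximation of $\vol(\mathcal P)$ if $1-\epsilon\le\tilde V/\vol(\mathcal P)\le1+\epsilon$. Numerical inputs are rational, and running times omit a factor polynomial in the input length.

\begin{theorem}[Approximating the Volume of $\PIS(G,\alpha)$]\label{t:is}
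For every $\Delta$ there is a deterministic algorithm which, given $G$, any $\alpha\in[0,1/2]$ and $\epsilon$, computes an $\epsilon$-approximation of $\vol(\PIS(G,\alpha))$ in time $(m/\epsilon)^{K}$, where $K$ depends only on $\Delta$.
\end{theorem}

Call a matrix $A$ \emph{$\Delta$-sparse} if its entries lie in $[0,1]$ and each row and column has at most $\Delta$ nonzero entries. Let
\[
\mathcal P(A)=\{x\in[0,1]^m:\ Ax\le\mathbf 1\}.
\]
Any bounded polytope $\{x\ge0:Ax\le b\}$ with $A\ge0$ and $b>0$ takes this form after scaling rows and variables. So does $\PIS(G,\alpha)$.

\begin{theorem}[Approximating the Volume of a Packing Polytope]\label{t:pack}
There is a deterministic algorithm which, given a $\Delta$-sparse matrix $A$ and $\epsilon$, computes an $\epsilon$-approximation of $\vol(\mathcal P(A))$ in time $\exp((\Delta+\log(m/\epsilon))^{O(1)})$. The implied constant is absolute.
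\end{theorem}

A \emph{boundary condition} fixes some of the coordinates so that the resulting slice of the polytope has positive volume. Its Gibbs distribution is the uniform measure on that slice. Two variables are adjacent if they share a constraint.

\begin{theorem}[Correlation Decay]\label{t:decay}
\leavevmode
\begin{enumerate}
\item[(a)] Take two boundary conditions for $\PIS(G,\alpha)$ on the same set of nodes, which agree at all nodes at distance less than $\ell$ from $v$. Their Gibbs distributions have a coupling with $\E|x_v-x'_v|\le2^{-\ell/(2\Delta)}$.
\item[(b)] There is a constant $\Delta$ with the following property. For every $\ell\ge1$ there are a $\Delta$-sparse $0/1$ matrix $A$, a variable $v$, and two boundary conditions for $\mathcal P(A)$ on the variables at distance $\ell$ from $v$, such that every coupling has $\E|x_v-x'_v|\ge1/100$.
\end{enumerate}
\end{theorem}

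We next state the technical result behind Theorem \ref{t:is}. For $S\subseteq V$, let $Z(S)=\vol(\PIS(G[S],\alpha))$, with $Z(\emptyset)=1$, and let $\mu_S$ be the uniform measure on this polytope. For $v\notin S$ put
\[
\rho_v(S)=Z(S\cup\{v\})/Z(S).
\]
Adding the nodes one at a time writes $Z(V)$ as a product of $m$ such ratios. Until the end of Section \ref{s:alg}, the letter $C$ and all implied constants depend only on $\Delta$, and $C$ may change between statements.

\begin{proposition}[Low Degree Approximation]\label{p:deg}
For every $v$ and every integer $k\ge1$ there is a multilinear polynomial $Q_k$ of degree at most $Ck$ in the indicators $1(u\in S)$ such that $|Q_k(S)-\rho_v(S)|\le Ce^{-k}$ for all $S\subseteq V\setminus\{v\}$.
\end{proposition}

\section{Preliminary Technical Results}\label{s:pre}

\subsection{Ratios and Small Volumes}

For a list of values $x_u$, write $M(x_u)=\min(1-\alpha,\,1-\max_u x_u)$, where an empty maximum is $0$. This is the largest value available to a node whose neighbors take these values. Let $N(v)$ be the set of neighbors of $v$.

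\begin{lemma}[Ratios as Expectations]\label{l:ratio}
We have $\rho_v(S)=\E_{\mu_S}M(x_u:u\in N(v)\cap S)\in[2^{-\Delta-1},1]$. The ratio depends only on the component of $v$ in $G[S\cup\{v\}]$.
\end{lemma}
\begin{proof}
The identity follows by integrating out $x_v$. Halving the coordinates in $N(v)\cap S$ maps the polytope into its subset where $M\ge1/2$, with Jacobian at least $2^{-\Delta}$. This gives the lower bound. The last claim holds because $Z$ is multiplicative over components.
\end{proof}

A computation similar to the next one appears in \cite{BR}.

\begin{lemma}[Exact Volumes]\label{l:exact}
The numbers $Z(S')$, $S'\subseteq S$, can be computed exactly in time $2^{O(|S|)}$.
\end{lemma}
\begin{proof}
Let $c(W)$ be the volume of $\{y\in[-1,1]^W:y_u+y_w\le0\text{ on the edges of }G[W]\}$. A coordinate $x_u\le\alpha$ violates no constraint. Writing the others as $1/2+(1/2-\alpha)y_u$ gives
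\[
Z(S')=\sum_{W\subseteq S'}\alpha^{|S'\setminus W|}(1/2-\alpha)^{|W|}c(W).
\]
The coordinate $y_u$ of largest absolute value can always be negative, and can be positive only if $u$ is isolated in $G[W]$. Integrating over its absolute value gives $c(\emptyset)=1$ and
\[
c(W)=\frac1{|W|}\sum_{u\in W}\bigl(1+1(u\text{ is isolated in }G[W])\bigr)\,c(W\setminus\{u\}).\qedhere
\]
\end{proof}

\subsection{The Gibbs Sampler in Both Directions}

Fix a proper coloring of $G$ with $\Delta+1$ colors, and fix $S$. An \emph{update} is a pair $z=(u,t)\in S\times\mathbb Z$, and $t$ is its \emph{sweep}. Order the updates by sweep, then by color, then by a fixed order on $V$. For each $w\in N(u)\cap S$, the first update of $w$ after $z$ is a \emph{child} of $z$, and the last one before $z$ is a \emph{parent} of $z$. Then $c$ is a child of $z$ exactly when $z$ is a parent of $c$. A child lies either in the same sweep, with a larger color, or in the next sweep.

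Run the stationary Gibbs sampler for $\mu_S$ in this order, and let $X_z$ be the value drawn at $z$. The values in each sweep have law $\mu_S$, and
\begin{equation}\label{e:fwd}
X_z=U'_zM'_z,\qquad M'_z=M(X_y:y\text{ a parent of }z),
\end{equation}
where $U'_z$ is uniform on $[0,1]$ and independent of all earlier values.

Each step is reversible for $\mu_S$, so the time reversal is the Gibbs sampler in the opposite order. The reversal creates the value $X_{(u,t)}$ at step $(u,t+1)$, when the neighbors of $u$ hold the values of the children of $(u,t)$. Hence the same process also satisfies
\begin{equation}\label{e:bwd}
X_z=U_zM_z,\qquad M_z=M(X_c:c\text{ a child of }z),
\end{equation}
where the $U_z$ are independent and uniform on $[0,1]$. We will compute with \eqref{e:bwd} and estimate probabilities with \eqref{e:fwd}.

\section{Proof of the Correlation Decay Property}\label{s:decay}

\subsection{The Influence of a Boundary Condition}

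\begin{proof}[Proof of Theorem \ref{t:decay}(a)]
Take $S=V$. Fill sweep $\ell$ with a sample from each of the two Gibbs distributions. Compute sweeps $\ell-1,\dots,0$ of both copies by \eqref{e:bwd} with the same $U_z$, keeping the fixed coordinates fixed. Sweep $0$ is then a coupling of the two distributions. At a free node,
\[
|X_z-X'_z|\le U_z\max_{c\text{ a child of }z}|X_c-X'_c|,
\]
and at a fixed node at distance less than $\ell$ from $v$ the difference is zero. So the difference at $(v,0)$ is at most the maximum of $\prod U_z$ over paths of $\ell$ updates that start at $(v,0)$ and move from parent to child. There are at most $\Delta^\ell$ paths, and $\E U_z^{2\Delta}=1/(2\Delta+1)$. The expected maximum is therefore at most $(\Delta/(2\Delta+1))^{\ell/(2\Delta)}$.
\end{proof}

\subsection{Evaluating One Coordinate}

Algorithm \ref{a:eval} knows $G$ and the numbers $U_z$, and learns about $S$ through membership queries. It is used only in the analysis.

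\begin{algorithm}[h]
\caption{Eval$(z,p)$: an interval of length at most $e^{-p}$ containing $X_z$}\label{a:eval}
\begin{algorithmic}[1]
\State If $p\le0$, return $[0,1]$. Otherwise $z=(u,t)$ is said to be \emph{visited}.
\State Query which neighbors of $u$ lie in $S$. If none does, return the point $(1-\alpha)U_z$.
\State Let $p'=p-\log(1/U_z)$, and make every child of $z$ a candidate.
\For{$j=0,1,\dots,\max(0,\lceil p'\rceil)$}
\State Let $[l_c,h_c]=\text{Eval}(c,\min(j,p'))$ for each candidate $c$.
\State Discard each candidate whose interval lies strictly to the left of another's.
\EndFor
\State Return the image of $[\max_c l_c,\max_c h_c]$ under $x\mapsto U_z\min(1-\alpha,1-x)$.
\end{algorithmic}
\end{algorithm}

The child of largest value is never discarded. So if the call terminates, it is correct by induction and \eqref{e:bwd}.

For a child $c$ of $z$, let $\gap(z,c)=\max_{c'}X_{c'}-X_c$, where $c'$ ranges over the children of $z$. If $c$ is still a candidate in round $j\ge1$, then $\gap(z,c)\le2e^{-(j-1)}$, so $j\le\log(6/\gap(z,c))$. Fix a root $o$ in sweep $0$ and $k\ge1$. Define $\bar p(o)=k$, and for each descendant $c$ of $o$ define
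\begin{equation}\label{e:prec}
\bar p(c)=\max_{z\text{ a parent of }c}\ \min\Bigl\{\bar p(z)-\log\frac1{U_z},\ \log\frac6{\gap(z,c)}\Bigr\},
\end{equation}
with $\bar p=-\infty$ at all other updates. Every call Eval$(c,p)$ made during Eval$(o,k)$ has $p\le\bar p(c)$.

Let $\T_\lambda=\{z:\bar p(z)>\lambda\}$, and let $\T_\lambda^T$ be its part in sweeps at most $T$. All visited updates lie in $\T_0$. Choose a parent attaining the maximum in \eqref{e:prec}, and call it the \emph{source} of $c$. Joining each update to its source makes every nonempty $\T_\lambda^T$ a tree rooted at $o$. Note that $\T^T_\lambda$ is determined by the values in sweeps at most $T+1$.

\subsection{Bounding the Exploration}

Define $\omega_z\ge0$ by letting $e^{-\omega_z}$ be the smallest of $1-U_z$ and the distances between the values of distinct children of $z$. The next lemma says that large values of $\omega_z$ contribute little along the exploration.

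\begin{lemma}[Near Ties are Rare]\label{l:rare}
For each $\eta>0$ there are $w$ and $B$, depending only on $\Delta$ and $\eta$, such that for each $\lambda$, with probability at least $1-e^{-k}$,
\[
\sum_{z\in\T^T_\lambda}(\omega_z-w)_+\le\eta|\T^T_\lambda|+Bk\qquad\text{for all }T\ge0.
\]
\end{lemma}
\begin{proof}
For an update $y$, let $F_y$ consist of $1$ and the numbers $X_{y'}/M'_y$, where $y'$ precedes $y$ and shares a parent with it. This set is determined by the earlier values and has at most $\Delta^2+1$ elements. Put $W_y=-\log\operatorname{dist}(U'_y,F_y)\ge0$. Given the earlier values, $W_y>s$ has probability at most $2(\Delta^2+1)e^{-s}$. Hence for $w'>0$,
\begin{equation}\label{e:mgf}
\E\bigl[e^{(W_y-w')_+/2}\mid\text{earlier values}\bigr]\le1+\delta,\qquad\delta=2(\Delta^2+1)e^{-w'}.
\end{equation}

We first bound $\omega_z$ in terms of the $W_y$. Let $\mathcal N(z)$ be the set of updates within two parent or child steps of $z$, and let $W^*$ be the maximum of $W_y$ on it. Suppose $y$ is $z$ or a child of $z$. Each parent $y'$ of $y$ has $X_{y'}\le U'_{y'}\le1-e^{-W^*}$, so $M'_y\ge e^{-W^*}/2$. Consequently $M'_y-X_y\ge e^{-2W^*}/2$, and the values of two children of $z$ differ by at least $e^{-2W^*}/2$. Also $1-U_z\ge M_z-X_z$. The right side equals either $1-\alpha-X_z\ge M'_z-X_z$, or $1-X_z-X_c\ge M'_c-X_c$ for a child $c$. So $\omega_z\le2W^*+\log2$, and with $w=2w'+\log2$,
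\begin{equation}\label{e:omega}
(\omega_z-w)_+\le2\sum_{y\in\mathcal N(z)}(W_y-w')_+.
\end{equation}

Next we cover these updates by sets that are known in advance. Let $R=5(\Delta+1)+2$. For $s\ge3$, let $\mathcal S_s$ be the set of updates in sweep $s$ whose node is within distance $R$ of the node of a member of $\T_\lambda$ in sweep $s-2$. For $-2\le s\le2$, use the node of $o$ instead. Then $\mathcal S_s$ is determined by the sweeps before $s$, and
\[
\sum_{s\le T+2}|\mathcal S_s|\le D(|\T_\lambda^T|+5),\qquad D=(\Delta+1)^R.
\]
Suppose $z\in\T_\lambda^T$ and $y\in\mathcal N(z)$ lies in sweep $s$. Then $z$ lies in one of the sweeps $s-2,\dots,s+2$. The tree path from $o$ to $z$ skips no sweep and has at most $\Delta+1$ updates in each. Hence $y\in\mathcal S_s$, and $s\le T+2$.

By \eqref{e:mgf}, the running product of $\exp((W_y-w')_+/2-\delta)$ over $y\in\bigcup_s\mathcal S_s$ is a nonnegative supermartingale. With probability at least $1-e^{-k}$ it never exceeds $e^k$. On this event, for all $T$,
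\[
\sum_{s\le T+2}\ \sum_{y\in\mathcal S_s}(W_y-w')_+\le2\delta D(|\T_\lambda^T|+5)+2k.
\]
Each $y$ lies in at most $(2\Delta+1)^2$ sets $\mathcal N(z)$. Sum \eqref{e:omega} over $z$ and take $w'$ large.
\end{proof}

\begin{lemma}[Exploration Bound]\label{l:explore}
$\Pr(|\T_0|>Ck)\le Ce^{-k}$.
\end{lemma}
\begin{proof}
Let $w_1$ be given by Lemma \ref{l:rare} with $\eta=1/(4\Delta)$. Call $z$ \emph{slow} if $\omega_z>w_1+1$. Every other update has $\log(1/U_z)\ge1-U_z\ge\gamma$, where $\gamma=e^{-w_1-1}$. Let $w_2$ be given by the lemma with $\eta=\gamma/(4\Delta)$, and let $J$ be the least multiple of $\gamma$ that exceeds $w_2+\log6+1$. With probability $1-O(e^{-k})$, for all $T$,
\begin{align}
\#\{z\in\T_\lambda^T:z\text{ slow}\}&\le|\T_\lambda^T|/(4\Delta)+O(k),\qquad\lambda=0,\gamma,2\gamma,\dots,J,\label{e:slow}\\
\textstyle\sum_{z\in\T_J^T}(\omega_z-w_2)_+&\le\gamma|\T_J^T|/(4\Delta)+O(k).\label{e:ties}
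\end{align}

Delete from the tree $\T_J^T$ every edge with a positive gap. Exact ties have probability zero, so what remains is a union of paths. Along a path, $\bar p$ stays above $J$ and drops by at least $\gamma$ after each update that is not slow. So if a path starts at $c$ and has $n$ updates that are not slow, then $\gamma n\le\bar p(c)-J+\gamma$. For $c=o$ this is at most $k+1$. Any other $c$ has a source $z$ with $\bar p(c)\le\omega_z+\log6$, and then $\gamma n\le(\omega_z-w_2)_+$. Each $z$ is the source of at most $\Delta$ updates. Summing over the paths and using \eqref{e:slow} and \eqref{e:ties} gives
\[
\tfrac34\gamma|\T_J^T|\le\tfrac14\gamma|\T_J^T|+O(k).
\]
Thus $|\T_J^T|=O(k)$.

Now let $\lambda\in\{0,\gamma,\dots,J-\gamma\}$. The source of a member of $\T_\lambda^T\setminus\{o\}$ is either a slow member of $\T_\lambda^T$ or a member of $\T^T_{\lambda+\gamma}$. By \eqref{e:slow},
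\[
|\T_\lambda^T|\le1+\Delta|\T_{\lambda+\gamma}^T|+\tfrac14|\T_\lambda^T|+O(k).
\]
After $J/\gamma=O(1)$ applications we get $|\T_0^T|=O(k)$, uniformly in $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:deg}]
Draw independent uniform $U_z$ for all $z\in V\times\mathbb Z$; their law does not depend on $S$. Query the neighbors of $v$, and run Eval$((u,0),k)$ for each $u\in N(v)\cap S$. If a run visits more than $Ck$ updates, with $C$ from Lemma \ref{l:explore}, stop and output $0$. Otherwise output $M$ applied to the left endpoints of the intervals. By Lemmas \ref{l:ratio} and \ref{l:explore}, the expected output is $\rho_v(S)+O(e^{-k})$ for every $S$.

For fixed $U$, the procedure is a decision tree making $O(k)$ queries. Its output is a sum over leaves of products of $O(k)$ factors $1(u\in S)$ or $1-1(u\in S)$, so it is a multilinear polynomial of degree $O(k)$, as in \cite{NS}. Let $Q_k$ be the average of these polynomials over $U$.
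\end{proof}

\section{An Interpolation Algorithm}\label{s:alg}

Let $S_p$ contain each node of $V\setminus\{v\}$ independently with probability $p$. Then
\begin{equation}\label{e:R}
R(p):=\E\rho_v(S_p)=\sum_{S\subseteq V\setminus\{v\}}p^{|S|}\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\rho_v(S')
\end{equation}
is a polynomial, and $R(1)=Z(V)/Z(V\setminus\{v\})$.

\begin{lemma}[Bounded Continuation]\label{l:cont}
There is an open set $\mathcal E\subset\mathbb C$ containing $[0,1]$ and depending only on $\Delta$, on which $|R|=O(1)$.
\end{lemma}
\begin{proof}
The polynomial $R_k(p)=\E Q_k(S_p)$ has degree at most $Ck$ and is within $Ce^{-k}$ of $R$ on $[0,1]$. We use Bernstein's inequality: for $r>1$, a polynomial of degree $d$ bounded by $1$ on $[0,1]$ is bounded by $r^d$ inside the ellipse with foci $0,1$ whose semi-axes sum to $r/2$. Let $\mathcal E$ be the interior of this ellipse for $r=e^{1/(2C)}$. There $|R_1|=O(1)$ and $|R_{k+1}-R_k|\le2Ce^{-k}e^{(k+1)/2}$. So $R_k$ converges uniformly on $\mathcal E$ to an analytic function of modulus $O(1)$. It agrees with $R$ on $[0,1]$, and hence on $\mathcal E$.
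\end{proof}

\begin{proof}[Proof of Theorem \ref{t:is}]
As in \cite{Bar}, we map a disk into $\mathcal E$. As $\tau\uparrow1$, the image of the closed unit disk under $\log(1-\tau\zeta)/\log(1-\tau)$ lies in arbitrarily small neighborhoods of $[0,1]$. So for a rational $\tau$ near $1$ and a large $n$, the rational polynomial
\[
\varphi(\zeta)=\sum_{j=1}^n\frac{(\tau\zeta)^j}j\Big/\sum_{j=1}^n\frac{\tau^j}j
\]
maps a disk $|\zeta|\le\beta$ with $\beta>1$ into $\mathcal E$. It satisfies $\varphi(0)=0$ and $\varphi(1)=1$, and it depends only on $\Delta$.

By Cauchy's estimate, the $j$th coefficient of $R\circ\varphi$ is $O(\beta^{-j})$. For some $k=O(\log(2m/\epsilon))$, the sum of its coefficients of degree at most $k$ is therefore within $2^{-\Delta-1}\epsilon/(2m)$ of $R(1)$. Since $\varphi(0)=0$, this sum is determined by the coefficients of $R$ of degree at most $k$.

If $G[S\cup\{v\}]$ is disconnected, the inner sum in \eqref{e:R} vanishes. Indeed, adding or removing a node of $S$ outside the component of $v$ does not change $\rho_v(S')$. There are at most $(e\Delta)^{j}$ connected sets of $j+1$ nodes containing $v$ \cite{BCKL}. They can be listed for all $j\le k$ in time $2^{O(k)}\operatorname{poly}(m)$ by adding one node at a time. Lemma \ref{l:exact} evaluates each inner sum in time $2^{O(k)}$.

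By Lemma \ref{l:ratio}, we obtain $Z(V)/Z(V\setminus\{v\})$ with relative error $\epsilon/(2m)$, in time $(m/\epsilon)^{O(1)}$. Delete $v$, repeat, and multiply the $m$ estimates.
\end{proof}

\section{From Independent Sets to Packing Polytopes}\label{s:pack}

We now prove Theorem \ref{t:pack}. In this section all constants are absolute. Let $L=\lceil\Delta+\log(m/\epsilon)\rceil+L_0$, where $L_0$ is a large integer, and call a quantity \emph{moderate} if it is at most $L^{O(1)}$. Set
\[
r=L^{-6},\quad\sigma=L^{-11},\quad\Lambda=2^{20L},\quad h=1/\Lambda,\quad T=\Lambda^3,\quad\theta_t=\Lambda-t/\Lambda^2\quad(0\le t\le T).
\]
Delete the zero rows of $A$, so that at most $\Delta m$ rows remain. Call two rows adjacent if they share a variable. Each row has fewer than $\Delta^2$ neighbors.

For a smooth map $F$ between Euclidean spaces, let $[F]_j$ be the supremum of the Hilbert--Schmidt norm of $\nabla^j\langle e,F\rangle$, over all points and all unit vectors $e$. Call $F$ \emph{tame} if $[F]_j\le(Lj)^{Cj}$ for all $j\ge1$, with $C$ absolute. The chain rule gives
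\begin{equation}\label{e:chain}
[H\circ F]_j\le\sum_{\mathcal B}[H]_{|\mathcal B|}\prod_{B\in\mathcal B}[F]_{|B|},
\end{equation}
where $\mathcal B$ runs over the partitions of $\{1,\dots,j\}$. This holds because each term applies a tensor product of operators, of norms at most $[F]_{|B|}$, to a derivative of $\langle e,H\rangle$. So a composition of two tame maps is tame. By the product rule, so is a product of moderately many tame functions bounded by $1$.

\subsection{Smoothing the Measure}

For $\theta\ge0$ let $\Xi(\theta)=\int_{\mathcal P(A)}e^{-\theta\sum_vx_v}dx$. Draw $x$ from the corresponding probability measure, and let $\pi_\theta$ be the law of $z=(\sqrt{x_v})_v$. Its density is proportional to $\prod_vz_ve^{-\theta z_v^2}$ on the convex set
\[
\{z\in[0,1]^m:g_i(z)\le1\ \ \forall i\},\qquad g_i(z)=\sum_vA_{iv}z_v^2.
\]
Since $(-\log z)''\ge1$ on $(0,1]$, this measure is $1$-strongly log-concave. Since $\mathcal P(A)\supseteq[0,1/\Delta]^m$, we have
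\begin{equation}\label{e:anneal}
\log\vol(\mathcal P(A))=\log\Xi(L^3)+\int_0^{L^3}\E_{\pi_\theta}|z|^2\,d\theta,\qquad1-me^{-L^2}\le L^{3m}\,\Xi(L^3)\le1.
\end{equation}

Let $y=z+\sigma\zeta$, where $\zeta$ is an independent standard Gaussian vector. Put $a(y)=\E[z\mid y]$ and $b(y)=(a(y)-y)/\sigma^2$, so that $b$ is the gradient of the log-density of $y$. We add a subscript $\theta$ when it is needed. For a set of rows $\Gamma$, define $a^\Gamma$ in the same way with only the rows of $\Gamma$ imposed. Then $a^\Gamma_v$ depends only on $y_v$ and the variables of $\Gamma$.

\begin{lemma}[Smoothness of the Drift]\label{l:drift}
The map $y\mapsto y+hb(y)$ is $(1-h/2)$-Lipschitz, $b$ is $\sigma^{-2}$-Lipschitz, and $|\partial_\theta b|\le2\sqrt m$. For every $\Gamma$ and $j\ge1$, $[a^\Gamma]_j\le j!\,\sigma^{1-j}$.
\end{lemma}
\begin{proof}
All moments in this proof are conditional on $y$. The conditional law is $(1+\sigma^{-2})$-strongly log-concave, so the Brascamp--Lieb inequality \cite{BL} gives $\operatorname{Var}f\le\frac{\sigma^2}{1+\sigma^2}\E|\nabla f|^2$. As $\nabla a=\operatorname{Cov}(z)/\sigma^2$, the symmetric matrix $\nabla b$ has its spectrum in $[-\sigma^{-2},-1/2]$. This gives both Lipschitz bounds. Also $|\partial_\theta a|=|\operatorname{Cov}(z,|z|^2)|\le2\sigma^2\sqrt m$.

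For the last claim, impose only the rows of $\Gamma$, and consider the Appell polynomials
\[
P_j(z)=\nabla_\eta^j\bigl(e^{\langle\eta,z\rangle}/\E e^{\langle\eta,z\rangle}\bigr)\big|_{\eta=0}.
\]
We have $P_0=1$, and $\E P_j=0$ for $j\ge1$. For a symmetric tensor $S$ with slices $S_u$, we have $\partial_{z_u}\langle S,P_j\rangle=j\langle S_u,P_{j-1}\rangle$. Applying the variance inequality $j$ times gives $\E\langle S,P_j\rangle^2\le\sigma^{2j}j!^2\|S\|_{\rm HS}^2$. Finally, $\nabla^j\langle e,a^\Gamma\rangle=\sigma^{-2j}\operatorname{Cov}(\langle e,z\rangle,P_j)$, and the claim follows from Cauchy--Schwarz.
\end{proof}

Given $v$ and $\Gamma$, let $\partial\Gamma$ be the set of rows outside $\Gamma$ that contain $v$ or are adjacent to $\Gamma$.

\begin{lemma}[Locality of the Drift]\label{l:local}
Suppose that every $i\in\partial\Gamma$ has $g_i(y)\le1-r$, and that $|y_u|\le3$ for all variables $u$ of these rows. Then $|a_v(y)-a_v^\Gamma(y)|\le e^{-L^5}$.
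\end{lemma}
\begin{proof}
Let $\pi'$ be the conditional law of $z$ given $y$ when the rows of $\partial\Gamma$ are deleted. It factorizes, and the mean of $z_v$ under it is $a^\Gamma_v(y)$. The true conditional law is $\pi'$ conditioned on satisfying $\partial\Gamma$. So it suffices to show that this event fails with probability at most $e^{-L^5}$.

Under $\pi'$, given the other coordinates, $z_u$ has a density proportional to $s\,e^{-\theta s^2-(s-y_u)^2/(2\sigma^2)}$ on an interval starting at $0$. For $s\ge s_0=|y_u|+\sigma$, the logarithmic derivative of this function is at most $-(s-s_0)/\sigma^2$. Hence $\pi'(z_u>s_0+\lambda\sigma)\le e^{-\lambda^2/2}$ for $\lambda\ge0$. Take $\lambda=L^3-1$. Except with probability $e^{-L^5}$, all $u$ have $z_u\le|y_u|+L^{-8}$. Then $g_i(z)\le g_i(y)+7\Delta L^{-8}\le1$ for $i\in\partial\Gamma$.
\end{proof}

\subsection{The Langevin Chain}

Let $\xi=(\xi_0,\dots,\xi_T)$ be independent standard Gaussian vectors in $\R^m$, and define
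\begin{equation}\label{e:ula}
Y_0=\sigma\xi_0,\qquad Y_{t+1}=Y_t+hb_{\theta_t}(Y_t)+\sqrt{2h}\,\xi_{t+1}.
\end{equation}

\begin{lemma}[Tracking]\label{l:track}
For each $t$, $Y_t$ can be coupled with $z\sim\pi_{\theta_t}$ and a standard Gaussian $\zeta$ independent of $z$, so that $(\E|Y_t-z-\sigma\zeta|^q)^{1/q}\le e^{-5L}$ for $q=L^3$.
\end{lemma}
\begin{proof}
Let $\bar Y$ solve $d\bar Y=b_{\theta_t}(\bar Y)\,ds+\sqrt2\,dB$, where the Brownian increments over steps of length $h$ are $\sqrt h\,\xi_i$. Start it at $z^0+\sigma\xi_0$ with an independent $z^0\sim\pi_{\theta_t}$, so that it is stationary. Since $b(z+\sigma\zeta)=-\E[\zeta\mid z+\sigma\zeta]/\sigma$, the increments of $\bar Y$ over times at most $h$ have $q$-norm $O(\sqrt{mqh})$. By Lemma \ref{l:drift}, for $i<t$ the $q$-norm $d_i$ of $|Y_i-\bar Y_{ih}|$ satisfies
\[
d_{i+1}\le(1-h/2)d_i+2h\sqrt m\,(t-i)\Lambda^{-2}+O(h\sigma^{-2}\sqrt{mqh}).
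\]
Hence $d_t\le e^{-th/2}d_0+8\sqrt m/\Lambda+O(\sigma^{-2}\sqrt{mqh})$. The last two terms are much smaller than $e^{-5L}$. If $t>T/2$, so is the first, because $d_0\le\sqrt m$. If $t\le T/2$, then $\theta_t\ge\Lambda/2$. Each $(z^0_v)^2$ is stochastically dominated by an exponential variable of rate $\theta_t$, so $d_0=O(\sqrt{mq/\Lambda})$.
\end{proof}

Following the tree argument of \cite{Alon}, call a set of $L^2$ rows \emph{scattered} if their supports are disjoint and the set is connected when rows at distance two are joined. By \cite{BCKL} there are at most $\Delta m(e\Delta^4)^{L^2}$ scattered sets. Every connected set of at least $L^4$ rows contains one: repeatedly add a row at distance exactly two from those already chosen.

\begin{lemma}[Tight Rows are Rare]\label{l:perc}
For each $t$ and each scattered set $I$,
\[
\Pr(\|Y_t\|_\infty>4/3)\le e^{-L^3},\qquad\Pr(g_i(Y_t)>1-3r\ \ \forall i\in I)\le(4r\Delta)^{L^2}+e^{-L^3}.
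\]
\end{lemma}
\begin{proof}
In the coupling of Lemma \ref{l:track}, $\|Y_t-z\|_\infty\le L^{-9}$ except with probability $e^{-L^3}$. On this event $\|Y_t\|_\infty\le4/3$ and $|g_i(Y_t)-g_i(z)|\le r$.

Return to the coordinates $x_v=z_v^2$, and condition on the variables outside row $i$. Multiplying the variables of row $i$ by $1-4r$ preserves feasibility, does not decrease the density, and gives a point with $g_i\le1-4r$. So $g_i(z)>1-4r$ has conditional probability at most $1-(1-4r)^\Delta\le4r\Delta$. The supports in $I$ are disjoint, so these bounds multiply.
\end{proof}

\begin{lemma}[Tameness of the Chain]\label{l:tame}
As functions of $\xi$, the maps $Y_t$ and $a_{\theta_t}(Y_t)$ are tame, uniformly in $t$.
\end{lemma}
\begin{proof}
Let $s_j=\max_t[Y_t]_j$. Since $Y_t$ does not depend on $\xi_{t+1}$, we have $[Y_{t+1}]_1^2\le(1-h/2)^2[Y_t]_1^2+2h$. Hence $s_1\le2$.

For $j\ge2$, apply \eqref{e:chain} to \eqref{e:ula}. The partition with one block contributes at most $(1-h/2)[Y_t]_j$. For the others we use $[b]_i\le i!\,\sigma^{-i-1}$, valid for $i\ge2$. As $[Y_0]_j=0$, this gives
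\[
s_j\le2\sum_{|\mathcal B|\ge2}|\mathcal B|!\,\sigma^{-|\mathcal B|-1}\prod_{B\in\mathcal B}s_{|B|}.
\]
Expanding the recursion gives a sum over rooted trees with $j$ labeled leaves in which every internal vertex has at least two children. Such a tree has fewer than $2j$ vertices. So there are at most $(2j)^{2j}$ trees, and each contributes at most $4^j(2j)!\,\sigma^{-3j}$. Thus $Y_t$ is tame, and $a_{\theta_t}(Y_t)$ is tame by composition.
\end{proof}

\subsection{Bounded Independence}

Let $\Pi_k$ be the orthogonal projection onto polynomials of degree at most $k$ in a standard Gaussian vector $\xi$. We use two standard facts \cite{Jan}. A polynomial $P$ of degree $k$ satisfies $\|P\|_q\le(q-1)^{k/2}\|P\|_2$ for $q\ge2$. If $F_{(i)}$ is the Hermite component of $F$ of degree $i$, then
\[
\E\|\nabla^jF\|_{\rm HS}^2=\sum_ii(i-1)\cdots(i-j+1)\|F_{(i)}\|_2^2.
\]
The second fact shows that a tame real or complex function $F$ satisfies, for a suitable $C$ and every $j\ge1$,
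\begin{equation}\label{e:herm}
\|F-\Pi_kF\|_2\le e^{-j}\qquad\text{whenever }k\ge(Lj)^C.
\end{equation}

\begin{proposition}[Transfer]\label{p:transfer}
Let $F_1,\dots,F_d$ be tame real functions of $\xi$, where $d$ and the norms $\|F_i\|_2$ are moderate. Let $\phi$ be a tame function supported in $[-3,3]^d$. There are moderate $k_1$ and $k$, depending only on $L$ and the constants in these hypotheses, such that
\[
\bigl|\E\phi\bigl((\Pi_{k_1}F_i)(\xi'):i\le d\bigr)-\E\phi\bigl(F_i(\xi):i\le d\bigr)\bigr|\le e^{-L^5}
\]
for every vector $\xi'$ with $k$-wise independent standard Gaussian coordinates.
\end{proposition}
\begin{proof}
Write $\phi(y)=\int e^{\mathrm i\langle\omega,y\rangle}\hat\phi(\omega)\,d\omega$. Integration by parts gives $|\hat\phi(\omega)|\le(Lj)^{Cj}|\omega|^{-j}$ for all $j\ge1$. Take $j=2d+2L^6$ and $\Omega=e(Lj)^{2C}$, which is moderate. The integral of $|\hat\phi|$ is $O(e^{-L^6})$ over $|\omega|>\Omega$, and at most $\exp(L^{O(1)})$ over $|\omega|\le\Omega$. So we fix $|\omega|\le\Omega$ and put $F=\sum_i\omega_iF_i$ and $P=\Pi_{k_1}F$. It suffices to show that
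\[
|\E e^{\mathrm iP(\xi')}-\E e^{\mathrm iF(\xi)}|\le\delta
\]
for a prescribed $\delta$ with $\log(1/\delta)$ moderate.

The functions $F$ and $G_s=e^{\mathrm isF}$, $0\le s\le1$, are tame. By \eqref{e:herm}, choose a moderate $k_1$ with $\|F-P\|_2\le\delta/2$. For $k_2>k_1$, let
\[
E_s=\Pi_{k_2}G_s,\qquad D_s=\partial_sE_s-\mathrm iPE_s,\qquad H_s=(\Pi_{k_2+k_1}-\Pi_{k_2-k_1})G_s.
\]
Multiplication by $P$ changes Hermite degrees by at most $k_1$, so
\[
D_s=\mathrm i\,\Pi_{k_2}\bigl((F-P)G_s\bigr)+\mathrm i\bigl(\Pi_{k_2}(PH_s)-P\,\Pi_{k_2}H_s\bigr).
\]
The first term has $2$-norm at most $\delta/2$, since $|G_s|=1$. For the second, let $n=k_1+k_2$. Any polynomial $H$ of degree at most $n$ satisfies
\[
\|PH\|_2\le\|P\|_{2n+2}\|H\|_{2+2/n}\le e(2n+1)^{k_1/2}\|F\|_2\|H\|_2.
\]
By \eqref{e:herm}, $\|H_s\|_2\le e^{-j}$ if $k_2=k_1+\lceil(Lj)^C\rceil$. The factor in front of $\|H\|_2$ is then $\exp(O(k_1\log(Lj)))$. Taking $j$ to be a sufficiently large power of $L$, we obtain $\|D_s\|_2\le\delta$ with $k_2$ moderate.

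Let $k=2n$. Since $E_1$ and $|D_s|^2$ are polynomials of degree at most $k$, they have the same expectations under $\xi'$ as under $\xi$. Since $E_0=1$, the identity
\[
E_1-e^{\mathrm iP}=\int_0^1e^{\mathrm i(1-s)P}D_s\,ds
\]
holds at every point. Hence $\E e^{\mathrm iP(\xi')}$ is within $\delta$ of $\E E_1(\xi')=\E E_1(\xi)=\E e^{\mathrm iF(\xi)}$.
\end{proof}

We apply this to the chain. We need three tame cutoff functions with values in $[0,1]$, which can be built from $e^{-1/s}$ in the usual way:
\begin{itemize}
\item $\chi$ equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$;
\item $\psi_1$ vanishes below $1-3r$ and equals $1$ above $1-2r$;
\item $\psi_2$ equals $1$ below $1-2r$ and vanishes above $1-r$.
\end{itemize}
Let $k_1$ and $k$ be large enough for all the tests below. Let $p_t$ and $f_t$ be the coordinatewise projections $\Pi_{k_1}Y_t$ and $\Pi_{k_1}a_{\theta_t}(Y_t)$, evaluated at $\xi'$. By linearity of the projection,
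\begin{equation}\label{e:poly}
p_0=\sigma\xi'_0,\qquad p_{t+1}=p_t+h\sigma^{-2}(f_t-p_t)+\sqrt{2h}\,\xi'_{t+1}.
\end{equation}

\begin{lemma}[The Projected Chain]\label{l:proj}
With probability at least $1-e^{-L^2}$, the following hold for all $t$.
\begin{enumerate}
\item[(i)] $\|p_t\|_\infty\le2$ and $\|f_t\|_\infty\le2$.
\item[(ii)] The rows with $g_i(p_t)\ge1-2r$ form components of size less than $L^4$.
\item[(iii)] $\|f_t-a_{\theta_t}(p_t)\|_\infty\le e^{-L^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $e^{O(L)}$ pairs $(t,v)$. For (i), apply Proposition \ref{p:transfer} to the test $\chi(3s/2)$ on each coordinate. By Lemma \ref{l:perc} and the bound $0\le a_v\le1$, each inequality fails with probability at most $2e^{-L^3}$.

Each remaining test is multiplied by $\chi$ in every one of its arguments. It is then tame, has moderately many arguments, and is supported in a cube $[-3,3]^d$. The extra factors equal $1$ when (i) holds.

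For (ii), use $\prod_{i\in I}\psi_1(g_i(y))$ for each scattered set $I$. By Lemma \ref{l:perc} and a union bound, the probability that (i) holds and (ii) fails is at most
\[
e^{O(L)}(e\Delta^4)^{L^2}\bigl((4r\Delta)^{L^2}+2e^{-L^3}\bigr)\le e^{-2L^2}.
\]

For (iii), let $\Gamma$ be empty, or a connected set of fewer than $L^4$ rows, one of which contains $v$. Use the test
\[
(f-a_v^\Gamma(y))^2\prod_{i\in\partial\Gamma}\psi_2(g_i(y)).
\]
At $(y,f)=(Y_t,a_v(Y_t))$ it is at most $e^{-2L^5}$, by Lemma \ref{l:local}. So its expectation at $(p_t,f_{t,v})$ is at most $2e^{-L^5}$. There are $\exp(O(L^4\log L))$ triples $(t,v,\Gamma)$. By Markov's inequality, all these tests are at most $e^{-L^5/2}$, except with probability $e^{-2L^2}$.

Suppose this bound holds along with (i) and (ii). The rows containing $v$ are pairwise adjacent, so at most one component in (ii) has a row containing $v$. Let $\Gamma$ be that component, or the empty set if there is none. All factors $\psi_2$ then equal $1$, so $|f_{t,v}-a_v^\Gamma(p_t)|\le e^{-L^5/4}$. Lemma \ref{l:local} now gives (iii).
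\end{proof}

\subsection{The Algorithm}

Let $Q=2^{L^3}$. A \emph{seed} is a polynomial of degree less than $k$ over the field with $Q$ elements. For a uniformly random seed, its values at $m(T+1)$ distinct points give $k$-wise independent uniform integers $n_i\in\{0,\dots,Q-1\}$. Let $\Phi$ be the standard normal distribution function, and let $\hat\xi_i$ be a rational number within $e^{-L^2}$ of $\Phi^{-1}((n_i+1/2)/Q)$.

\begin{algorithm}[h]
\caption{ApproxVol}\label{a:vol}
\begin{algorithmic}[1]
\For{each seed}
\State Set $\hat Y_0=\sigma\hat\xi_0$.
\For{$t=0,\dots,T$}
\State Find the components of the set of rows with $g_i(\hat Y_t)>1-r$.
\State If one has at least $L^4$ rows, or $\|\hat Y_t\|_\infty>3$, record $0$ from now on for this seed and stop its run. Otherwise record $|\hat Y_t|^2$.
\State For each $v$, let $\Gamma$ be the component with a row containing $v$, or $\emptyset$ if there is none. Compute $a_v^\Gamma(\hat Y_t)$ at $\theta_t$, to within $e^{-L^2}$.
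\State If $t<T$, compute $\hat Y_{t+1}$ by \eqref{e:ula} from these values and $\hat\xi_{t+1}$, to precision $e^{-L^2}$.
\EndFor
\EndFor
\State Let $u_t$ be the average over seeds of the records at time $t$, minus $m\sigma^2$.
\State Return $L^{-3m}\exp\bigl(\Lambda^{-2}\sum_{t:\,\theta_t<L^3}u_t\bigr)$, to relative precision $\epsilon/4$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{t:pack}]
We begin with the running time of Algorithm \ref{a:vol}. There are $Q^k=\exp(L^{O(1)})$ seeds and $e^{O(L)}$ steps for each. The value $a_v^\Gamma$ is a ratio of two integrals over a down-closed subset of $[0,1]^d$, with $d\le L^5+1$. The integrands are bounded by $1$ and are $e^{O(L)}$-Lipschitz. The denominator is at least $\exp(-L^{O(1)})$, as one sees by integrating over $[0,1/\Lambda]^d$. On a grid of mesh $\eta$, the cells meeting the boundary of a down-closed set have total volume $O(d\eta)$. So a Riemann sum of mesh $\exp(-L^{O(1)})$ is accurate enough, and the total time is $\exp(L^{O(1)})$.

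For correctness, let $\xi'_i=\Phi^{-1}((n_i+U_i)/Q)$, where the $U_i$ are independent and uniform on $[0,1]$. These are $k$-wise independent standard Gaussians. The derivative of $\Phi^{-1}$ is $O(Q^{1/2})$ on $[Q^{-1/2},1-Q^{-1/2}]$. So, except with probability $2e^{-L^2}$, the conclusions of Lemma \ref{l:proj} hold and $|\hat\xi_i-\xi'_i|\le2e^{-L^2}$ for all $i$.

On this event we claim that the run is never stopped and that
\[
|\hat Y_t-p_t|\le(t+1)e^{-L^2/2}\le e^{-L^2/3}.
\]
This is clear at $t=0$. If it holds at time $t$, then (i) and (ii) show that the run is not stopped at time $t$. By Lemma \ref{l:local}, the computed values are within $2e^{-L^2}$ of $a_{\theta_t}(\hat Y_t)$ in each coordinate. By (iii) and \eqref{e:poly}, both $\hat Y_{t+1}$ and $p_{t+1}$ arise from their predecessors by the map $y\mapsto y+hb_{\theta_t}(y)+\sqrt{2h}\,\xi'_{t+1}$, up to errors of norm $O(\sqrt m\,e^{-L^2})$. This map is a contraction, which proves the claim.

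All records lie in $[0,9m]$. Apply the claim, then Proposition \ref{p:transfer} with the test $\chi(s)s^2$, and then Lemma \ref{l:track}. This gives
\begin{align*}
u_t+m\sigma^2&=\sum_v\E\chi(p_{t,v})p_{t,v}^2+O(e^{-4L})=\sum_v\E\chi(Y_{t,v})Y_{t,v}^2+O(e^{-4L})\\
&=\E_{\pi_{\theta_t}}|z|^2+m\sigma^2+O(e^{-4L}).
\end{align*}
The integrand in \eqref{e:anneal} is decreasing in $\theta$ and lies in $[0,m]$. Its Riemann sum of mesh $\Lambda^{-2}$ therefore has error at most $m\Lambda^{-2}$. Before the final rounding, the logarithm of the output is within $O(L^3e^{-4L})\le\epsilon/4$ of $\log\vol(\mathcal P(A))$.
\end{proof}

\section{Barriers to the General Case}\label{s:bar}

We first show that correlation decay can fail for the polytopes covered by Theorem \ref{t:pack}.

\begin{proof}[Proof of Theorem \ref{t:decay}(b)]
Let $d=10^5$. Take a tree of depth $\ell$ with root $v$, in which every internal node $u$ has $d$ disjoint pairs of children. For each pair $c,c'$ impose $x_u+x_c+x_{c'}\le1$. The matrix is $(d+1)$-sparse. Fix all leaves at $0.1$, or all at $0.45$.

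Let $X_j$ have the law of the root in such a tree of depth $j$, and let $X'_j$ be an independent copy. Then $X_{j+1}$ has density proportional to $F(1-x)^d$ on $[0,1]$, where $F(s)=\Pr(X_j+X'_j\le s)$. Call $X_j$ \emph{high} if $\Pr(0.4<X_j\le0.45)\ge1/40$, and \emph{low} if $\Pr(X_j>0.2)\le1/(4d)$.

If $X_j$ is high, then $F(0.9)-F(0.8)\ge1/1600$. Hence
\[
\Pr(X_{j+1}>0.2)\le\frac{0.8\,F(0.8)^d}{0.1\,F(0.9)^d}\le8e^{-d/1600}\le\frac1{4d},
\]
and $X_{j+1}$ is low. If $X_j$ is low, then $F(0.4)^d\ge(1-1/(2d))^d\ge1/2$. So $X_{j+1}$ has density at least $1/2$ on $[0,0.6]$, and it is high.

One boundary condition starts low and the other starts high. At every depth $\ell\ge1$, one root therefore exceeds $0.4$ with probability at least $0.1$, while the other exceeds $0.2$ with probability at most $1/(4d)$. Every coupling has $\E|x_v-x'_v|\ge0.2\,(0.1-1/(4d))\ge1/100$.
\end{proof}

The conjecture in \cite{GS} is stated informally. This example refutes it for the influence of boundary conditions, which is the form studied in \cite{GR} and used in counting algorithms. It makes no claim about covariances under the unconditioned measure.

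Our algorithms fall short of an FPTDAS with no bound on the degree. The exponent in Theorem \ref{t:is} grows very rapidly with $\Delta$. Theorem \ref{t:pack} is quasi-polynomial only for polylogarithmic $\Delta$, and subexponential for $\Delta\le m^c$ with a small constant $c$. For bipartite $G$, the number $m!\vol(\PIS(G,0))$ counts the linear extensions of the associated poset of height two \cite{Sta}. Theorem \ref{t:is} thus gives an FPTDAS for such posets of bounded degree, and removing the degree bound would give one for all of them. That problem remains open, as do a polynomial time version of Theorem \ref{t:pack} for fixed $\Delta$ and the case of general polytopes.

\end{document}
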